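\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tH}{\widetilde{H}}
\numberwithin{equation}{section}
\title[Homology of the non-orientable Torelli group]
{Finite generation of the homology of the Torelli group of a non-orientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $F$ be a compact non-orientable surface of genus $g$, with any
number of boundary components, and let $\I(F)$ be its Torelli group.
We prove that for $g\ge 100k+9$ the group $H_k(\I(F);\Z)$ is finitely
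generated and every Dehn twist acts on it unipotently. For closed $F$
it follows that $H_k(\I(F);\Q)$ is an algebraic representation of
$\SL_{g-1}$, and that all subgroups of finite index in the twist
subgroup which contain $\I(F)$ have the same rational cohomology in
degree $k$.
\end{abstract}
\maketitle

\section{Introduction}

The Torelli group of a surface consists of the mapping classes which
act trivially on its first integral homology. It usually has infinite
index, so it does not automatically inherit the finiteness properties
of the mapping class group. For an orientable surface of genus at
least $3$, closed or with one boundary component, Johnson \cite{J}
proved that it is finitely generated. Forty years later Minahan
\cite{M} showed that its second rational homology has finite dimension
in large genus, and Minahan and Putman \cite{MP} computed it. Recently
Gaifullin \cite{G} proved that the $k$-th integral homology group is
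finitely generated as soon as the genus is at least $k+2$.

Let $F=F_g^n$ be a non-orientable surface of genus $g$ with $n$
boundary components. Szepietowski \cite{Sz} used the action on the
complex of curves to present the mapping class group $\M(F)$ in terms
of the groups of its subsurfaces. This led to the explicit
presentation of Paris and Szepietowski \cite{PS}. Wahl \cite{W} proved
homological stability for $\M(F)$ and computed its stable rational
cohomology. Much less is known about the Torelli group $\I(F)$. The
quotient $\M(F)/\I(F)$ was determined for closed $F$ in \cite{McP,GP},
and normal generators of $\I(F)$ were found by Hirose and Kobayashi
\cite{HK} and by Kobayashi \cite{K}. We know of no published finiteness
theorem for the homology of $\I(F)$ in large genus.

In this paper we prove such a theorem in every degree. Our main
result, Theorem \ref{main}, says that
\[
H_k(\I(F_g^n);\Z)\ \textit{is finitely generated for all $n\ge0$ and $g\ge 100k+9$,}
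\]
and that Dehn twists act on this group unipotently. For closed $F$ we
deduce that the rational homology of $\I(F)$ in this range is an
algebraic representation of $\SL_{g-1}$ (Theorem \ref{algebraic}). As a
consequence, the rational cohomology of the subgroups of the twist
subgroup defined by a level structure does not depend on the level
(Corollary \ref{level}); the orientable counterpart of this is due to
Putman \cite{P2}. We have not tried to optimize the range, and we do
not prove that $\I(F)$ is finitely presented.

The passage from unipotence to finite generation, by way of bounded
generation of an arithmetic group, is Gaifullin's idea \cite{G}. He
obtains unipotence from the complex of curves in a fixed homology
class. On a non-orientable surface the action of a Dehn twist on
homology depends on a homology class and on an independent cohomology
class, and we have no highly connected complex of curves with both
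classes prescribed. We proceed differently. First we prove unipotence
for the slides of a boundary component, one character at a time. Then
we show that a homology class supported in the complement of a
one-holed torus is unipotent under a nilpotent group generated by two
such slides and a twist in the torus. This group contains the
transvection we are interested in. The complex of tori which we use is
modelled on Putman's complexes of vanishing subsurfaces \cite{P1}, and
our surgery arguments adapt those of Hatcher \cite{H} and of Hatcher
and Wahl \cite{HW}.

Sections \ref{defs} and \ref{few} contain the notation and some
computations in homology. The two complexes needed in the proof are
studied in Sections \ref{tori} and \ref{handles}. Unipotence is proved
for boundary slides in Section \ref{slides} and for Dehn twists in
Section \ref{twists}. The main theorem and its consequences are deduced
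in Section \ref{homology}.

\section{Basic definitions}\label{defs}

All surfaces are compact, and homology has integer coefficients unless
others are indicated. For a connected surface $S$ we put
\[
h(S)=2-\chi(S)-|\pi_0(\partial S)|.
\]
This is the genus of $S$ if $S$ is non-orientable, and twice the genus
otherwise. It is also the rank of the mod $2$ intersection form. By a
{\it torus} in $S$ we always mean an embedded torus with one hole. The
mapping class group $\M(S)$ is formed with homeomorphisms fixing
$\partial S$ pointwise, and $t_a$ denotes a Dehn twist about a
two-sided curve $a$.

We fix a non-orientable surface $F=F_g^n$ and write $H=H_1(F)$. For a
connected subsurface $A\subseteq F$, extension by the identity defines
a homomorphism $\M(A)\to\mathrm{Aut}(H)$. We denote its image by
$Q(A)$ and its kernel by $\I(A)$. Thus $\I(F)$ is the {\it Torelli
group}. Conjugation makes $H_k(\I(A))$ a $Q(A)$-module. An automorphism
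$f$ of an abelian group is {\it locally unipotent} if every element is
killed by some power of $f-1$.

A {\it framed curve} is an oriented closed curve $a$, not necessarily
simple, together with an orientation of $F$ along $a$. Equivalently, it
is an oriented closed curve in the orientation cover of $F$. It has a
homology class $v_a\in H$, and the algebraic intersection number with
$a$ is a class $\varphi_a\in H^1(F)$. We put
\[
[a]=(v_a,\varphi_a)\in V=H\oplus H^1(F).
\]
A general element of $V$ is written $x=(v_x,\varphi_x)$. Reversing the
frame replaces $x$ by $\bar x=(v_x,-\varphi_x)$. We write $x\perp x'$
if $\varphi_x(v_{x'})=\varphi_{x'}(v_x)=0$. For a subsurface $S$ we
denote by $\Lambda(S)\subseteq V$ the subgroup generated by the classes
of the framed curves in $S$. It is the image of the first homology of
the preimage of $S$ in the orientation cover. The group $\M(F)$ acts on
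$V$ through $Q(F)$.

Let $\varphi\otimes v$ denote the endomorphism $z\mapsto\varphi(z)v$ of
$H$. For $x,y\in V$ we define
\[
D_x=1+\varphi_x\otimes v_x,\qquad
E(y,x)=1+\varphi_y\otimes v_x+\varphi_x\otimes v_y.
\]
If $a$ is a simple framed curve, then the twist $t_a$, in the direction
specified by the frame, induces $D_{[a]}$. In these formulas we often
write $a$ in place of $[a]$.

A complex is {\it $j$-acyclic} if its reduced homology vanishes in
degrees at most $j$. In particular, $(-1)$-acyclic means non-empty.
Group actions will be used through the following standard lemma.

\begin{lemma}\label{filtration}
Let $G$ act on a simplicial complex $Y$, and let $I$ be a normal
subgroup of $G$ such that the stabilizer $I_\sigma$ of every simplex
$\sigma$ fixes its vertices. Suppose that some $(k-1)$-acyclic cell
complex with a cellular action of $I$ maps equivariantly to $Y$. Then
there are $G/I$-submodules
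\[
R_0\subseteq R_1\subseteq\dots\subseteq R_k=H_k(I)
\]
with the following properties. The module $R_0$ is spanned by the
images of $H_k(I_v)$ for the vertices $v$ of $Y$. For $p\ge1$, the
module $R_p/R_{p-1}$ is a subquotient of
\[
E^1_{p,k-p}=\bigoplus_\sigma H_{k-p}(I_\sigma),
\]
where $\sigma$ runs over representatives of the $I$-orbits of
$p$-simplices. An element of $G$ fixing $\sigma$ pointwise preserves
the corresponding summand and acts on it by conjugation.
\end{lemma}

\begin{proof}
The $k$-th equivariant homology of a $(k-1)$-acyclic complex maps onto
$H_k(I)$. Hence so does $H_k^I(Y)$. Let $R_p$ be the image of the
equivariant homology of the $p$-skeleton of $Y$, and use the spectral
sequence of \cite[VII.7]{B}.
\end{proof}

\section{A few results about the action on homology}\label{few}

Throughout this section $A\subseteq F$ is connected and non-orientable.

\begin{lemma}\label{cut}
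Let $T_0,\dots,T_p$ be disjoint tori in $A$, and let $A'$ be the
surface obtained by removing them.

{\rm(i)} The surface $A'$ is connected and non-orientable,
$h(A')=h(A)-2(p+1)$, and $\Lambda(A)=\Lambda(A')+\sum_i\Lambda(T_i)$.

{\rm(ii)} If $x\in\Lambda(A)$ and $x\perp\Lambda(T_i)$ for all $i$,
then $x\in\Lambda(A')$.

{\rm(iii)} An element of $\I(A)$ preserving $\bigcup_i T_i$ up to
isotopy preserves each $T_i$ and each curve in $T_i$. If $h(A')\ge2$,
then the group of all such elements is $\I(A')$.
\end{lemma}

\begin{proof}
Each $T_i$ lifts to two disjoint tori in the orientation cover, and (i)
follows from the Mayer--Vietoris sequence. The summands in (i) are
mutually orthogonal. The intersection form of a torus is nondegenerate,
so no nonzero element of $\Lambda(T_i)$ is orthogonal to all of
$\Lambda(T_i)$. This gives (ii).

The group $\bigoplus_i H_1(T_i)$ embeds in $H$. Hence an element as in
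(iii) preserves each $T_i$ and acts trivially on $H_1(T_i)$. Its
restriction to $T_i$ is then a power of the boundary twist, so it can
be supported in $A'$. The map $\M(A')\to\M(A)$ is injective by
\cite[Lemma 4.1]{Sz}.
\end{proof}

We call a family of tori in $A$, closed under isotopy, {\it plentiful}
if every connected subsurface $S\subseteq A$ with $h(S)\ge7$ contains a
member of it.

\begin{lemma}\label{plenty}
The following families are plentiful:

{\rm(i)} the tori $T$ with $\theta(\Lambda(T))=0$, for a given
homomorphism $\theta\colon\Lambda(A)\to\Z/\ell$;

{\rm(ii)} the tori $T$ with $x\perp\Lambda(T)$, for a given $x\in V$.
\end{lemma}

\begin{proof}
If $h(S)\ge7$, then $S$ contains an orientable surface $\Sigma$ of
genus $3$ with one boundary component. For tori in $\Sigma$, either
condition says that two given homomorphisms from $H_1(\Sigma)$ to a
cyclic group vanish on $H_1(T)$. Lift them to $\Z$ and let
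$w_1,w_2\in H_1(\Sigma)$ be the dual vectors. There is a symplectic
basis $\alpha_i,\beta_i$ with $w_1\in\langle\alpha_1\rangle$ and
$w_2\in\langle\alpha_1,\beta_1,\alpha_2\rangle$. A torus with homology
$\langle\alpha_3,\beta_3\rangle$ has the required property.
\end{proof}

Let $c$ be a boundary curve of $A$, oriented and framed. A simple arc
$b$ with both ends on $c$ is {\it two-sided} if a regular neighborhood
of $c\cup b$ is a pair of pants. Closing $b$ along $c$ and using the
frame of $c$ gives a class $[b]\in\Lambda(A)$, defined up to sign and
multiples of $[c]$.

\begin{lemma}\label{slide}
{\rm(i)} For $x,x'\in\Lambda(A)$ we have
\[
E(c,x)E(c,x')=E(c,x+x')\,D_c^{\varphi_x(v_{x'})}.
\]

{\rm(ii)} If $b$ is a two-sided arc, then some mapping class supported
in a neighborhood of $c\cup b$ induces $E(c,b)$.

{\rm(iii)} For each $x\in\Lambda(A)$ we have $E(c,x)\in Q(A)$. This
element changes every class in $\Lambda(A)$ by a linear combination of
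$[c]$ and $\overline{[c]}$.
\end{lemma}

\begin{proof}
Since $[c]\perp\Lambda(A)$, (i) is a direct computation. We also have
\begin{equation}\label{trivial}
E(c,[c])=D_c^2,\qquad E(c,\overline{[c]})=1.
\end{equation}
Let $a_1,a_2$ be the other two boundary curves of the pair of pants
around $c\cup b$. They can be ordered and oriented so that
$[a_1]\equiv[b]$ modulo $[c]$ and $[a_2]=[a_1]+[c]$. Then the slide
$t_{a_2}t_{a_1}^{-1}$ induces $E(c,a_1)D_c$. Multiplying it by a power
of $t_c$ gives (ii).

Let $\widehat A$ be obtained from $A$ by capping $c$ with a disc, and
take the base point in this disc. The simple two-sided loops normally
generate the orientation preserving subgroup of $\pi_1(\widehat A)$.
Indeed, they include the boundary loops and the loops $x_i^2$ and
$x_ix_{i+1}$, for the standard one-sided generators $x_i$. They form a
set closed under conjugation, because inner automorphisms are induced
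by sliding the base point. So they generate this subgroup. As $A$ is
non-orientable, it follows that $\Lambda(A)$ is generated by $[c]$,
$\overline{[c]}$ and the classes of two-sided arcs. By (i), (ii) and
\eqref{trivial}, each $E(c,x)$ is induced by a product of slides and
powers of $t_c$. These become trivial in $\M(\widehat A)$, which proves
(iii).
\end{proof}

The twist $t_c$ is central in $\M(A)$, so $D_c$ acts trivially on
$H_k(\I(A))$. Hence $x\mapsto E(c,x)$ makes $H_k(\I(A))$ a module over
the commutative group ring $\Z[\Lambda(A)]$. We write $\langle
x\rangle$ for the element of this ring corresponding to $x$.

\begin{lemma}\label{identities}
Let $T\subset A$ be a torus, and let $y,y'$ be simple curves in $T$
meeting once, framed by an orientation of $T$, with
$\varphi_{y'}(v_y)=1$. Let $x\in\Lambda(A\setminus T)$ satisfy $x\perp
x$. Then
\[
a=E(y',x),\qquad e=E(y,x),\qquad u=D_y,\qquad t=D_x
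\]
belong to $Q(A)$. The elements $e,u,t$ commute with one another, and
\begin{equation}\label{rel}
ata^{-1}=t,\qquad aea^{-1}=et^2,\qquad aua^{-1}=uet.
\end{equation}
\end{lemma}

\begin{proof}
All products of the endomorphisms $e-1$, $u-1$, $t-1$ vanish. We have
$(a-1)^2=0$ and $\varphi_y(v_{y'})=-1$. Hence $a$ acts on $V$ by fixing
$x$ and sending $[y]$ to $[y]+x$. This gives the relations. Lemma
\ref{slide}, applied to $A$ cut along $y'$ and to $A$ cut along $y$,
shows that $a,e\in Q(A)$. Clearly $u\in Q(A)$, and the last relation
gives $t\in Q(A)$.
\end{proof}

\section{The complex of tori}\label{tori}

Fix a connected surface $A$ and a plentiful family of tori in it. For a
subsurface $S\subseteq A$, possibly disconnected, we define a complex
$X(S)$. Its vertices are the isotopy classes of pairs $(T,d)$, where
$T\subset S$ belongs to the family and $d$ is a non-separating simple
curve in $T$. A set of vertices spans a simplex if the tori can be made
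disjoint. The curves $d$ will be needed only in Section \ref{handles}.

For a simplex $\sigma$ let $S_\sigma$ be the complement of its tori.
The link of $\sigma$ is $X(S_\sigma)$. If $S'$ is obtained by cutting
$S$ along disjoint arcs, then $X(S')$ is a subcomplex of $X(S)$.

Suppose that every component of $S$ has non-empty boundary, and choose
a base point on the boundary of each component. An {\it arc system} is
a non-empty set of isotopy classes of non-contractible simple loops at
the base points, having representatives which meet only at the base
points. We call it {\it large} if, in some component of $S$, the mod
$2$ intersection form has rank at least $7$ on the span of its loops.
Equivalently, some component $N$ of its regular neighborhood has
$h(N)\ge7$.

A large system contains a large subsystem with at most $8$ loops. This
is because a nonsingular principal submatrix of a symmetric matrix can
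be enlarged to another one by adding one or two indices, unless its
size is already the rank. Let $W(S)$ be the complex whose vertices are
the large systems with at most $8$ loops, and in which a set of
vertices spans a simplex if their union is an arc system.

\begin{lemma}\label{large}
If some component of $S$ has $h\ge7$, then $W(S)$ is contractible.
\end{lemma}

\begin{proof}
Taking unions maps the poset of simplices of $W(S)$ to the poset of
large systems. The preimage of the set of large subsystems of a given
large system is the poset of faces of one simplex. By Quillen's fibre
lemma this map is a homotopy equivalence. The poset of large systems is
in turn homotopy equivalent to the open subset $U$ of the complex of
all arc systems formed by the points with large support.

Fix a large system $\rho$ and a loop $r\in\rho$. Hatcher's flow
\cite{H} deforms the complex of arc systems into the star of $r$. It
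cuts the loops at their successive intersections with $r$, slides the
new ends along $r$ to the base point, and discards contractible loops.
It makes no use of an orientation. A loop is the product of the two
loops which replace it, so the span of the support in $H_1(S;\Z/2)$
never decreases. Hence the flow preserves $U$. It also preserves
disjointness from the other loops of $\rho$.

Applying the flows for all $r\in\rho$ in turn deforms $U$ into its
intersection with the star of $\rho$. The linear homotopy to the
barycenter of $\rho$ then stays in $U$.
\end{proof}

\begin{prop}\label{Xacyclic}
If $h(A)\ge 96k+7$, then $X(A)$ is $(k-1)$-acyclic.
\end{prop}

\begin{proof}
Let $S\subseteq A$ have components $S_i$, all with non-empty boundary,
and put
\[
\epsilon(S)=\sum_i\max(h(S_i)-6,\,0).
\]
Cutting along a non-separating arc lowers $h$ by at most $2$. Cutting
along a separating arc divides $h$ between two components. In both
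cases $\epsilon$ drops by at most $6$. Removing a torus lowers
$\epsilon$ by at most $2$. We prove by induction on $j\ge-1$ that
\begin{equation}\label{claim}
\tH_j(X(S))=0\quad\text{if}\quad\epsilon(S)>96(j+1).
\end{equation}
For $j=-1$ this holds because the family is plentiful.

Let $j\ge0$. For a simplex $w$ of $W(S)$ let $S_w$ be the result of
cutting $S$ along all loops of $w$. We allow the empty simplex, of
dimension $-1$. Consider the double complex of augmented chains
\[
C_{p,q}=\bigoplus_{\dim w=p}\widetilde C_q(X(S_w)),\qquad p,q\ge-1.
\]
Its $q$-th row is the sum of the augmented chain complexes of
$W(S_\sigma)$, over the $q$-simplices $\sigma$ of $X(S)$. For $q\le j$
we have $\epsilon(S_\sigma)>0$, so this row is exact by Lemma
\ref{large}. Hence the total complex has no homology in degree $j-1$.

The other spectral sequence has
$E^1_{p,q}=\bigoplus_{\dim w=p}\tH_q(X(S_w))$. Its term
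$E^1_{-1,j}=\tH_j(X(S))$ must therefore be killed by differentials
coming from the positions $(p,j-p)$ with $p\ge0$. For $p\ge1$ we have
\[
\epsilon(S_w)\ge\epsilon(S)-48(p+1)>96(j-p+1),
\]
so $E^1_{p,j-p}=0$ by induction. If $w$ is a vertex, then its regular
neighborhood contains a torus of the family. Hence $X(S_w)$ lies in the
link of a vertex of $X(S)$, and the differential from $E^1_{0,j}$ is
zero. This proves \eqref{claim}, and with it the proposition when
$\partial A\ne\emptyset$.

Now let $A$ be closed. Choose a hyperbolic metric and a point lying on
no closed geodesic. Let $A^\circ$ be the complement of this point,
regarded as the interior of a compact surface, with the induced
plentiful family. Represent each vertex $(T,d)$ of $X(A)$ by geodesics.
If $T$ contains the point, replace $T$ by a smaller torus which
contains $d$ and misses the point. This defines a simplicial section of
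the natural map $X(A^\circ)\to X(A)$. So $X(A)$ is a retract of a
$(k-1)$-acyclic complex.
\end{proof}

\section{The complex of handles}\label{handles}

In this section $A\subseteq F$ is connected and non-orientable, $c$ is
an oriented and framed boundary curve of $A$, and $J\subset c$ is an
open interval. We fix a prime $\ell$ and a nonzero homomorphism
\[
\theta\colon\Lambda(A)\to\Z/\ell\qquad\text{with}\qquad
\theta([c])=\theta(\overline{[c]})=0.
\]

A {\it handle} is a pair $(d,b)$, where $d$ is a two-sided simple
closed curve, $b$ is a two-sided arc with both ends in $J$ which
crosses $d$ exactly once, and $\theta([b])\ne0$. Isotopies are required
to keep the ends of $b$ in $J$.

Let $\tau$ be a set of $p+1$ disjoint handles. A regular neighborhood
of $c\cup\tau$ is an orientable surface of genus $p+1$, bounded by $c$
and one more curve $c_\tau$. Its complement $A_\tau$ is connected and
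non-orientable. With the appropriate orientation and frame on $c_\tau$,
\begin{equation}\label{ctau}
h(A_\tau)=h(A)-2(p+1),\qquad [c_\tau]=[c].
\end{equation}
Let $Y$ be the complex whose simplices are the isotopy classes of those
sets $\tau$ for which $\theta(\Lambda(A_\tau))\ne0$.

A mapping class preserving $\tau$ preserves the order of the ends of
its arcs in $J$, and the orientation of the neighborhood. It can
therefore be isotoped to the identity on that neighborhood. So the
stabilizer of $\tau$ in $\I(A)$ fixes the vertices of $\tau$. If
$h(A_\tau)\ge2$, then it equals $\I(A_\tau)$, by \cite[Lemma 4.1]{Sz}.

We do not determine the connectivity of $Y$. It will be enough to map a
highly acyclic complex to it.

Let $X=X(A)$ be the complex of the family in Lemma \ref{plenty}(i). Fix
a simplex $\sigma$ of $X$, with curves $d_1,\dots,d_r$. Cutting $A$
along these curves gives a surface $A_0$ with new boundary curves
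$d_i^+$ and $d_i^-$. Let $\widehat A_0$ be obtained from $A_0$ by
capping $c$ and all the $d_i^\pm$ with discs. The homomorphism $\theta$
vanishes on these curves with either frame. So it induces a
homomorphism on the first homology of the orientation cover of
$\widehat A_0$. Since $A_0\supseteq A_\sigma$, Lemma \ref{cut}(i) shows
that $\widehat A_0$ is non-orientable and that the induced homomorphism
is nonzero.

We call a connected subsurface $K\subseteq A_0$ {\it ample} if
$\partial K$ contains a subinterval of $J$ and
$\pi_1(K)\to\pi_1(\widehat A_0)$ is onto. Then
$\theta(\Lambda(K))\ne0$. Cutting an ample surface along an arc which
joins some $d_i^\pm$ to another boundary component leaves it ample.

Let $K$ be ample, and let $C$ be a set of indices $i$ for which both
$d_i^+$ and $d_i^-$ are components of $\partial K$. We define a complex
$Z(K,C)$. Its vertices are the isotopy classes of handles $(d_i,b)$
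with $i\in C$, where $b$ consists of two arcs in $K$ running from $J$
to $d_i^+$ and to $d_i^-$. We call $i$ the {\it colour} of the vertex.
The simplices are the sets of disjoint handles, whose colours are
necessarily distinct. The complement of such a set contains an ample
surface. Hence $Z(A_0,C)$ is a subcomplex of $Y$.

\begin{lemma}\label{Zacyclic}
If $j\ge-1$ and $|C|\ge 2j+3$, then $\tH_j(Z(K,C))=0$.
\end{lemma}

\begin{proof}
We show first that every colour $i\in C$ occurs. Choose disjoint arcs
in $K$ from $J$ to $d_i^+$ and $d_i^-$, forming an arc $b$. Slide the
boundary component $d_i^+$ along a loop $\gamma$ in $K$, and adjust the
end of the arc on $d_i^+$ if necessary. This gives another simple arc,
which differs from $b$ by insertion of $\gamma$ and of loops around
$d_i^+$. As $K$ is ample, one choice of $\gamma$ makes $b$ two-sided. A
second, two-sided choice then makes $\theta([b])\ne0$. This settles the
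case $j=-1$.

We continue by induction on $j$, for all $K$ and $C$ at once. Let $z$
be a reduced $j$-cycle, $j\ge0$, and fix a vertex $v_0$, of colour
$i_0$ say. If $v$ is any vertex of colour $i_0$, then the part of $z$
containing $v$ has the form $v*z_v$. Here $z_v$ is a cycle in
$Z(K_v,C\setminus\{i_0\})$, where $K_v$ is $K$ cut along the arcs of
$v$. By induction $z_v$ bounds in this complex. So, after changing $z$
by a boundary, we may assume that it has no vertex of colour $i_0$.

Write $z$ as the image of a cycle in a finite complex under a
simplicial map. Choose arcs representing the vertices of that complex,
so that adjacent vertices are represented by disjoint arcs, and so that
all arcs are in general position with respect to the two arcs of $v_0$.
We argue by induction on the total number of their crossings with
$v_0$. If there are none, then $z$ lies in the link of $v_0$, and so it
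is a boundary.

Otherwise, suppose that there is a crossing on the arc of $v_0$ ending
on $d_{i_0}^+$; the case of $d_{i_0}^-$ is the same. Take the crossing
closest to $d_{i_0}^+$. Let it belong to the vertex $v$, of colour $i$,
and let $s$ be the segment of $v_0$ from this crossing to $d_{i_0}^+$.
Reroute $v$ along $s$ and around $d_{i_0}^+$, so as to remove the
crossing. The result $v'$ is again a handle of colour $i$, because
$d_{i_0}$ is two-sided and $\theta$ vanishes on it with either frame.

Let $K'$ be the complement in $K$ of a thin neighborhood of $v\cup
s\cup d_{i_0}^+$ which contains $v'$. The surface $K'$ is ample, and by
the choice of the crossing it contains the arcs of all neighbors of
$v$. Replacing $v$ by $v'$ thus gives a cycle $z'$ with
\[
z-z'=(v-v')*z_v,
\]
where $z_v$ is a $(j-1)$-cycle in $Z(K',C\setminus\{i_0,i\})$. Since
$|C|-2\ge2(j-1)+3$, the cycle $z_v$ bounds in this complex, which maps
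to the links of both $v$ and $v'$. Hence $z$ is homologous to $z'$, and
$z'$ has fewer crossings.
\end{proof}

\begin{prop}\label{Omega}
If $k\ge1$ and $h(A)\ge100k+7$, then there is a $(k-1)$-acyclic cell
complex $\Omega$ with a cellular action of $\I(A)$ and an equivariant
map $\Omega\to Y$.
\end{prop}

\begin{proof}
Let $P_m$ be the poset of simplices of $X$ with at least $m$ vertices.
By Proposition \ref{Xacyclic}, the complex $X$ and the links of its
simplices with at most $2k$ vertices are $(k-1)$-acyclic, since
$h(A)-4k\ge96k+7$. The complex $|P_m|$ is obtained from $|P_{m+1}|$ by
coning off the links of the simplices with $m$ vertices. Starting from
$|P_1|=X$, we find inductively that $P=P_{2k+1}$ is $(k-1)$-acyclic.

For a chain $\kappa=(\sigma_0\subset\dots\subset\sigma_m)$ in $P$ put
$Z_\kappa=Z(A_0,C)\subseteq Y$, where $A_0$ is $A$ cut along the curves
of $\sigma_m$, and $C$ indexes the curves of $\sigma_0$. By Lemma
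\ref{Zacyclic} this complex is $(k-1)$-acyclic. If $\kappa'$ is a face
of $\kappa$, then $Z_\kappa\subseteq Z_{\kappa'}$. Define
\[
\Omega=\bigcup_\kappa\,|\kappa|\times Z_\kappa\ \subseteq\ |P|\times Y.
\]
This subcomplex is invariant under $\I(A)$. Its fibre over an interior
point of $|\kappa|$ is $Z_\kappa$. Filtering $\Omega$ by the preimages
of the skeleta of $|P|$ shows that $H_j(\Omega)\cong H_j(|P|)$ for
$j\le k-1$. The required map is the second projection.
\end{proof}

\section{The action of boundary slides}\label{slides}

\begin{prop}\label{unipslides}
Let $A\subseteq F$ be connected and non-orientable, with
$h(A)\ge100k+7$, and let $c$ be an oriented and framed boundary curve
of $A$. For every $x\in\Lambda(A)$ the element $E(c,x)$ acts locally
unipotently on $H_k(\I(A))$.
\end{prop}

\begin{proof}
We use induction on $k$, for all $A$ and $c$ at once. The case $k=0$ is
trivial, so let $k\ge1$. Write $\Lambda=\Lambda(A)$. For a prime $\ell$
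and a nonzero homomorphism $\theta\colon\Lambda\to\Z/\ell$, let
$\Sigma_\theta\subset\Z[\Lambda]$ be the multiplicative set generated
by the elements $\langle x'\rangle-1$ with $\theta(x')\ne0$. We claim
that
\begin{equation}\label{local}
\Sigma_\theta^{-1}H_k(\I(A))=0\qquad\text{for every such $\theta$.}
\end{equation}

Let us first deduce the proposition. Suppose that no power of $\langle
x\rangle-1$ kills a class $z$. Then some prime ideal $\mathfrak p$
contains the annihilator of $z$ but not $\langle x\rangle-1$. The
elements $x'$ with $\langle x'\rangle-1\in\mathfrak p$ form a proper
subgroup of $\Lambda$. As $\Lambda$ is finitely generated, some nonzero
$\theta$ vanishes on this subgroup. Then $\Sigma_\theta$ is disjoint
from $\mathfrak p$, contrary to \eqref{local}.

Now we prove \eqref{local}. By \eqref{trivial}, the elements $[c]$ and
$\overline{[c]}$ act trivially on $H_k(\I(A))$. So \eqref{local} is
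clear unless $\theta$ vanishes on both, and we assume that it does. Let
$G\subseteq\M(A)$ be the preimage of the group generated by $D_c$ and
all $E(c,x')$. By Lemma \ref{slide}(iii), $G$ preserves $\theta$, so it
acts on the complex $Y$ of Section \ref{handles}. Proposition
\ref{Omega} allows us to apply Lemma \ref{filtration} with $I=\I(A)$.
We show that $R_0$ and all the quotients $R_p/R_{p-1}$ vanish after
inverting $\Sigma_\theta$.

Let $\tau=(d,b)$ be a vertex of $Y$. By Lemma \ref{slide}(ii), $E(c,b)$
is induced by a mapping class supported outside $A_\tau$. This mapping
class centralizes $\I(A_\tau)$. Hence $\langle[b]\rangle-1$, which
belongs to $\Sigma_\theta$, kills the image of $H_k(\I(A_\tau))$. This
deals with $R_0$.

Let $\tau$ be a $p$-simplex, $1\le p\le k$. By \eqref{ctau} we have
$D_c=D_{c_\tau}$, and $E(c,x')=E(c_\tau,x')$ for
$x'\in\Lambda(A_\tau)$. These elements are induced by mapping classes
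supported in $A_\tau$, so they preserve the summand
$H_{k-p}(\I(A_\tau))$ of $E^1_{p,k-p}$. In particular, $D_c$ acts
trivially on every summand, and $E^1_{p,k-p}$ is a
$\Z[\Lambda]$-module. By the definition of $Y$ there is
$x'\in\Lambda(A_\tau)$ with $\theta(x')\ne0$. Since
\[
h(A_\tau)=h(A)-2(p+1)\ge100(k-p)+7,
\]
the inductive hypothesis shows that every element of
$H_{k-p}(\I(A_\tau))$ is killed by a power of $\langle x'\rangle-1$.
Therefore $\Sigma_\theta^{-1}E^1_{p,k-p}=0$.
\end{proof}

\section{The action of Dehn twists}\label{twists}

The next lemma transfers unipotence from slides to twists. It concerns
a single vector, and no finiteness is assumed of the module.

\begin{lemma}\label{nilpotent}
Let $N$ be a group generated by elements $a,e,u,t$ such that $e,u,t$
commute and the relations \eqref{rel} hold. Let $z$ be an element of a
$\Z[N]$-module such that
\[
uz=z,\qquad (a-1)^rz=(e-1)^rz=0
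\]
for some $r\ge1$. Then $z$ is killed by a power of $t-1$.
\end{lemma}

\begin{proof}
The group $N$ is nilpotent, $t$ is central, and every element of $N$
has the form $t^ma^ie^ju^l$. The module $B=\Z[N]z$ is therefore spanned
over $\Z[t^{\pm1}]$ by the elements $a^ie^jz$ with $i\in\Z$ and $0\le
j<r$. Since $a^ie^j=t^{2ij}e^ja^i$, it is also spanned by the finitely
many elements $e^ja^iz$ with $0\le i,j<r$.

Suppose that no power of $t-1$ kills $z$. As $\Z[t^{\pm1}]$ is a
Jacobson ring, some maximal ideal $\mathfrak m$ contains the
annihilator of $z$ but not $t-1$. By Krull's intersection theorem, the
image $z'$ of $z$ in $B'=B/\mathfrak m^sB$ is nonzero for some $s$. The
residue field of $\mathfrak m$ is finite, of characteristic $\ell$ say.
Hence $B'$ is a finite $\ell$-group, and $t-1$ is invertible on it.

The image of $N$ in $\mathrm{Aut}(B')$ is a finite nilpotent group. It
is thus the product of an $\ell$-group and a group of order prime to
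$\ell$. Let $f\mapsto f'$ be the homomorphism from $N$ to the second
factor. A power of $f-1$ kills $z'$ if and only if $f^{\ell^m}z'=z'$
for some $m$, that is, if and only if $f'z'=z'$. So $a'$, $e'$ and $u'$
fix $z'$. Since $t=(ue)^{-1}aua^{-1}$, the element $t'$ fixes $z'$ as
well. Then a power of $t-1$ kills $z'$, a contradiction.
\end{proof}

\begin{prop}\label{uniptwists}
Let $A\subseteq F$ be connected and non-orientable, with
$h(A)\ge100k+9$. Let $x\in\Lambda(A)$ satisfy $x\perp x$. Then $D_x$
belongs to $Q(A)$ and acts locally unipotently on $H_k(\I(A))$.
\end{prop}

\begin{proof}
Let $X=X(A)$ be the complex of the family of tori $T$ with
$x\perp\Lambda(T)$. It is non-empty by Lemma \ref{plenty}(ii). By Lemma
\ref{cut}(ii) we have $x\in\Lambda(A_\sigma)$ for every simplex
$\sigma$. Lemma \ref{identities} now shows that $D_x\in Q(A)$.

For the second assertion we use induction on $k$, the case $k=0$ being
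trivial. Let $G\subseteq\M(A)$ be the preimage of $\langle D_x\rangle$.
It fixes $x$, so it acts on $X$. By Proposition \ref{Xacyclic} and
Lemma \ref{cut}(iii) we can apply Lemma \ref{filtration} with
$I=\I(A)$. The stabilizer of a simplex $\sigma$ of dimension at most
$k$ is $\I(A_\sigma)$.

If $\sigma$ has dimension $p$ with $1\le p\le k$, then
$h(A_\sigma)\ge100(k-p)+9$. By induction, $D_x$ is induced by a mapping
class supported in $A_\sigma$ and acts locally unipotently on
$H_{k-p}(\I(A_\sigma))$. Hence it acts locally unipotently on
$R_p/R_{p-1}$.

It remains to consider a class $z\in H_k(\I(A))$ which comes from
$H_k(\I(A\setminus T))$, where $T$ is the torus of a vertex. Choose
$y,y'\subset T$ and define $a,e,u$ and $t=D_x$ as in Lemma
\ref{identities}. The twist $t_y$ centralizes $\I(A\setminus T)$, so
$uz=z$.

Let $A_y$ be the complement in $A$ of an annulus around $y$. This
surface is connected and non-orientable, it contains $A\setminus T$,
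and $h(A_y)=h(A)-2\ge100k+7$. One of its boundary curves has class
$[y]$. The class $z$ lies in the image of the $Q(A_y)$-equivariant map
\[
H_k(\I(A_y))\to H_k(\I(A)).
\]
By Proposition \ref{unipslides}, a power of $e-1$ kills $z$. The same
argument with $y'$ in place of $y$ shows that a power of $a-1$ kills
$z$. By Lemma \ref{nilpotent}, so does a power of $t-1$. Thus $D_x$ is
locally unipotent on $R_0$, and hence on $H_k(\I(A))$.
\end{proof}

\section{The homology of $\I(F)$}\label{homology}

Let $H_\partial\subset H$ be the subgroup of elements having a nonzero
multiple in the span of the boundary curves. If $F$ is closed, this is
the torsion subgroup, of order $2$. If not, $H$ is torsion free. In
both cases $\M(F)$ fixes $H_\partial$ pointwise, and
$H/H_\partial\cong\Z^{g-1}$. Hence $Q(F)$ is contained in the group
\[
L=\mathrm{Hom}(\Z^{g-1},H_\partial)\rtimes\GL_{g-1}(\Z)
\]
of all automorphisms of $H$ which fix $H_\partial$ pointwise.

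\begin{lemma}\label{bounded}
Let $g\ge9$. The group $Q(F)$ has finite index in $L$. It is a finite
union of sets of the form
\[
f\,\langle D_{x_1}\rangle\cdots\langle D_{x_m}\rangle,
\]
where $f\in Q(F)$, $x_i\in\Lambda(F)$ and $x_i\perp x_i$.
\end{lemma}

\begin{proof}
By a {\it transvection} we mean an element $s=1+\varphi\otimes v$ with
$\varphi(v)=0$ and $\varphi(H_\partial)=0$. The class $2v$ is a sum of
classes of two-sided curves, so $(2v,\varphi')\in\Lambda(F)$ for some
$\varphi'$. The class $\varphi$ is induced by a map $F\to S^1$ which is
constant on each boundary component. The preimage of a regular value is
a union of two-sided closed curves, so $(v',\varphi)\in\Lambda(F)$ for
some $v'$. As $\Lambda(F)$ is invariant under $x\mapsto\bar x$, it
contains $(4v,0)$ and $(0,2\varphi)$. Thus $s^8=D_x$ for
$x=(4v,2\varphi)\in\Lambda(F)$, and $x\perp x$. By Proposition
\ref{uniptwists} we have $s^8\in Q(F)$.

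The abelian factor of $L$ is generated by finitely many transvections.
By the theorem of Carter and Keller \cite{CK}, for $d\ge3$ every matrix
in $\SL_d(\Z)$ is a product of a bounded number of elementary matrices.
Hence there are transvections $s_1,\dots,s_m$ such that every element
of $L$ has the form $f_0s_1^{n_1}\cdots s_m^{n_m}$, where $f_0$ lies in
a fixed set of two elements.

Write $n_i=8q_i+r_i$ with $0\le r_i<8$, and move the factors
$s_i^{r_i}$ to the left. The element becomes $f\,u_1^{q_1}\cdots
u_m^{q_m}$, where $f$ and the $u_i$ depend only on $f_0$ and the $r_i$,
and $u_i$ is the eighth power of a transvection. So $L$ is a finite
union of sets of the stated form, with $f\in L$. Each of them lies in
the coset $fQ(F)$, and both assertions follow.
\end{proof}

\begin{theorem}\label{main}
Let $F=F_g^n$ be a non-orientable surface with $n\ge0$ and
$g\ge100k+9$. Then $H_k(\I(F);\Z)$ is a finitely generated abelian
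group, and every Dehn twist acts on it unipotently.
\end{theorem}

\begin{proof}
Write $Q=Q(F)$. By induction on $k$ we may assume that $H_j(\I(F))$ is
finitely generated for $j<k$.

We show first that $H_k(\I(F))$ is finitely generated over $\Z[Q]$. The
group $\M(F)$ is of type $FP_\infty$, because its quotient by the
boundary twists acts properly and cocompactly on a contractible
manifold with corners \cite{I}. Hence $H_*(\I(F))$ is the homology of a
complex $C_*$ of finitely generated free $\Z[Q]$-modules. By Lemma
\ref{bounded} the group $Q$ is also of type $FP_\infty$
\cite[VIII.9]{B}. So every $\Z[Q]$-module which is finitely generated
over $\Z$ is of type $FP_\infty$. This applies to $H_j(C_*)$ for $j<k$.
Let $Z_j$ and $B_j$ be the cycles and the boundaries of $C_*$. The
exact sequences
\[
0\to Z_j\to C_j\to B_{j-1}\to0,\qquad
0\to B_j\to Z_j\to H_j(C_*)\to0
\]
show successively that $Z_0,B_0,\dots,B_{k-1},Z_k$ are of type
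$FP_\infty$. In particular $H_k(C_*)$ is finitely generated over
$\Z[Q]$.

Let $M_0\subseteq H_k(\I(F))$ be a finitely generated subgroup which
generates it over $\Z[Q]$. Let $x\in\Lambda(F)$ satisfy $x\perp x$. By
Proposition \ref{uniptwists}, if $M$ is any finitely generated subgroup
of $H_k(\I(F))$, then so is $\Z[D_x^{\pm1}]M$. By Lemma \ref{bounded},
$H_k(\I(F))$ is a finite sum of subgroups
\[
f\,\Z[D_{x_1}^{\pm1}]\cdots\Z[D_{x_m}^{\pm1}]\,M_0,
\]
each of which is therefore finitely generated.

Finally, a Dehn twist $t_a$ induces $D_{[a]}^{\pm1}$, and
$[a]\perp[a]$. It acts locally unipotently by Proposition
\ref{uniptwists}, and hence unipotently by finite generation.
\end{proof}

From now on $F$ is closed. The {\it twist subgroup} $\T(F)$ is the
subgroup of $\M(F)$ generated by all Dehn twists. It has index two
\cite{L}, and it is the kernel of the determinant of the action on
$H_1(F;\Q)\cong\Q^{g-1}$. In particular it contains $\I(F)$. By Lemma
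\ref{bounded}, the homomorphism $\T(F)/\I(F)\to\SL_{g-1}(\Z)$ has
finite kernel and its image has finite index.

\begin{theorem}\label{algebraic}
Let $F$ be a closed non-orientable surface of genus $g\ge100k+9$. The
action of $\T(F)$ on $H_k(\I(F);\Q)$ is induced by a finite-dimensional
algebraic representation of $\SL_{g-1}$.
\end{theorem}

\begin{proof}
Denote this action by $\rho$. It is finite-dimensional by Theorem
\ref{main}. For $d\ge3$, every finite-dimensional rational
representation of a subgroup of finite index in $\SL_d(\Z)$ agrees with
an algebraic representation of $\SL_d$ on a smaller subgroup of finite
index \cite[\S16]{BMS}. So $\rho$ agrees on a subgroup of finite index
with the action $\rho'$ induced by some algebraic representation.

For a Dehn twist $t$, the matrices $\rho(t)$ and $\rho'(t)$ have the
same $m$-th power for some $m\ge1$. Both are unipotent, the first by
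Theorem \ref{main}. Hence they are equal. As Dehn twists generate
$\T(F)$, we have $\rho=\rho'$.
\end{proof}

For the last result we use Borel's theorem \cite{Bo} on the cohomology
of arithmetic groups, with the uniform range of Li and Sun \cite{LS}.
We need only the following part of it. If $\Delta'\subseteq\Delta$ are
subgroups of finite index in $\SL_d(\Z)$, $d\ge3$, and $U$ is an
algebraic representation of $\SL_d$, then the restriction
$H^p(\Delta;U)\to H^p(\Delta';U)$ is an isomorphism for $p\le d/4$.

\begin{cor}\label{level}
Let $F$ be a closed non-orientable surface of genus $g\ge100k+9$, and
let $\Gamma$ be a subgroup of finite index in $\T(F)$ containing
$\I(F)$. Then the restriction
\[
H^k(\T(F);\Q)\to H^k(\Gamma;\Q)
\]
is an isomorphism. In particular this holds for the kernel of the
action of $\T(F)$ on $H_1(F;\Z/m)$, for every $m\ge2$.
\end{cor}

\begin{proof}
Restriction to a subgroup of finite index is injective in rational
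cohomology. We may therefore replace $\Gamma$ by its normal core in
$\T(F)$. It then suffices to show that the finite group $\T(F)/\Gamma$
acts trivially on $H^k(\Gamma;\Q)$.

This group acts on the Hochschild--Serre spectral sequence
\[
E_2^{p,q}=H^p\bigl(\Gamma/\I(F);H^q(\I(F);\Q)\bigr)
\ \Longrightarrow\ H^{p+q}(\Gamma;\Q).
\]
For $p+q=k$ the coefficients are algebraic by Theorem \ref{algebraic}.
The finite kernel of the map to $\SL_{g-1}(\Z)$ acts trivially on them
and does not affect the cohomology. By the theorem just quoted, every
class in $E_2^{p,q}$ is restricted from $\T(F)/\I(F)$, and so it is
invariant. Thus $\T(F)/\Gamma$ acts trivially on the quotients of a
filtration of $H^k(\Gamma;\Q)$. Being finite, it acts trivially on the
whole space.
\end{proof}

\end{document}
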